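\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem \ref{thm:dim3}}
\newtheorem*{thmB}{Theorem \ref{thm:higher}}
\newtheorem*{thmC}{Theorem \ref{thm:chains}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\exd}{\mathrm{d}}
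\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Para-CR Lewy curves via their two projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three main theorems of Kry\'nski and Makhmali on Lewy curves in para-CR geometry. The first characterizes their path geometries in dimension 3. The second says that in higher dimensions they form a path geometry exactly when the structure is flat, and are then chains. The third says that in dimension 3 they are chains of some (para-)CR structure only in the flat case. In each proof we project the curves to the two Legendrian leaf spaces. No invariants of higher dimensional path geometries, Cartan reduction or computer algebra are needed.
\end{abstract}

\keywords{para-CR geometry, Lewy curves, path geometry, chains}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

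A real analytic, Levi nondegenerate hypersurface carries two natural families of curves. The chains of Chern and Moser \cite{CM} come from its Cartan connection, while the \emph{Lewy curves} are cut out by its Segre varieties. On the sphere the two families agree. Faran \cite{Faran} proved that this property distinguishes the sphere among strictly pseudoconvex hypersurfaces.

Kry\'nski and Makhmali \cite{KM} introduced Lewy curves for para-CR structures and determined, in every dimension, which path geometries they define. The purpose of this article is to prove their three main theorems more simply. The statements are theirs. We do not revisit their corollaries on the root types of the invariants and on recovering the para-CR structure.

\subsection{The two projections: a first look}

Locally, a para-CR manifold of dimension $2n+1$ is a hypersurface $N\subset M_1\times M_2$. The points of $M_2$ label the graphs $H_y\subset M_1$ of the solutions of a system $z_{t^it^j}=f_{ij}(t,z,z_t)$. A Lewy curve has the form $N\cap(L_1\times L_2)$, where $L_1$ is an intersection of $n$ such graphs and $L_2$ is defined dually.

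Its direction depends only on the directions of $L_1$ and $L_2$. Suppose that Lewy curves are determined by their directions. Then we may tilt one of the graphs about a tangent line of $L_1$ without moving $L_1$. Along $L_1$, the chain rule gives
\[
z''=p_k(t^k)''+f_{ij}(t,z,p)(t^i)'(t^j)'
\]
for the slope $p$ of every tilted graph. The last term is therefore affine in the tilt. For $n\geq2$ this is exactly the classical condition for the system to be equivalent to $z_{t^it^j}=0$.

\subsection{Outline of the article and main results}\label{sec:outline}

In \S\,\ref{sec:prelim} we collect the background. In \S\,\ref{sec:def} we describe the direction of a Lewy curve and treat the flat model. The first main result, \cite[Theorem 3.18]{KM}, is proved in \S\,\ref{sec:dim3}.

\begin{thmA}
A path geometry $(Q,\cV,\cX)$ on a 3-manifold $N=Q/\cV$ is defined by the Lewy curves of a para-CR structure if and only if $\cV$ is a sum of line fields $\cV_1\oplus\cV_2$ for which the following hold.
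\begin{itemize}
\item[(a)] Both $\cB_1=[\cX,\cV_1]$ and $\cB_2=[\cX,\cV_2]$ are integrable.
\item[(b)] There are rank 2 distributions $\tilde\cK_i$, with $\cV_i\subset\tilde\cK_i\subset\cB_i$, such that $\cK_1=\tilde\cK_1\oplus\cV_2$ and $\cK_2=\tilde\cK_2\oplus\cV_1$ are integrable.
\item[(c)] The images of $\cK_1$ and $\cK_2$ in $TN$ span a contact distribution.
\item[(d)] The three para-CR structures of Proposition \ref{prop:three} coincide.
\end{itemize}
\end{thmA}

In \cite{KM} this is deduced from an intermediate characterization by two families of totally aligned surfaces. We work on $Q$ throughout, where $\cB_1,\cB_2,\cK_1,\cK_2$ are the kernels of four explicit maps. In \S\,\ref{sec:higher} we turn to \cite[Theorem 3.20]{KM}.

\begin{thmB}
The Lewy curves of a para-CR structure of dimension $2n+1\geq5$ define a path geometry if and only if the structure is flat. In that case they coincide with chains.
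\end{thmB}

The idea of varying the hypersurfaces that cut out a Lewy curve comes from \cite{KM}. There it is used to build path geometries on $M_1$ and $M_2$. These are shown to be torsion-free, and then flat by Grossman's results \cite{Grossman} on Segre structures. The chains are identified by deriving two ODE systems, one of them through the extension functor of \cite{CZ}. We replace the first part by the chain rule above and the second by a choice of basis. The flatness criterion that we use is due to Hachtroudi \cite{Hachtroudi}. The Appendix derives it from the Frobenius theorem, so the proof of flatness needs no Cartan geometry.

In \S\,\ref{sec:chains} we prove \cite[Theorem 4.6]{KM}.

\begin{thmC}
A path geometry defined by the Lewy curves of a para-CR 3-manifold $N$ consists of chains of some CR or para-CR structure if and only if $N$ is flat. In that case it consists of chains of $N$.
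\end{thmC}

The proof in \cite{KM} uses a Cartan reduction, computer calculations and the characterization of chains in \cite{KM-chains}. Ours compares three coefficients in one polynomial identity. It is motivated by a theorem of Bor and Willse \cite[Theorem 1]{BW} (see also \cite{MFMZ}): a path geometry on a surface is projective exactly when its own chains project to its paths. We do not use that theorem, since here the chains may belong to a different structure.

\subsection{Conventions}

All statements are local, and $N$ is shrunk whenever necessary. Manifolds are real and smooth, and analyticity is not assumed. The same proofs apply to complex para-CR structures in the holomorphic category. We sum over repeated indices, write $\xi\cdot v=\xi_iv^i$, and denote spans by $\langle\,\cdot\,\rangle$. The bracket of two distributions is spanned by their sections and the Lie brackets of these.

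\section{Preliminaries on path geometries, para-CR structures and chains}\label{sec:prelim}

Everything in this section is standard. See \cite{CS,DMT} for details.

\subsection{Path geometries}

A \emph{path geometry} $(Q,\cV,\cX)$ on $N$ consists of an open set $Q\subset\PP TN$ with surjective projection $\varpi\colon Q\to N$, the vertical bundle $\cV=\ker\varpi_*$, and a line field $\cX$ whose integral curves are tangent lifts of curves in $N$. These curves are its \emph{paths}. The abstract triples of \cite{KM} are locally of this form.

In jet coordinates $\cX$ is spanned by $X=\partial_t+p^i\partial_{z^i}+F^i\partial_{p^i}$, and $[w^i\partial_{p^i},X]\equiv w^i\partial_{z^i}$ modulo $\cV$. For a line field $\cW\subset\cV$ it follows that $[\cX,\cW]$ has rank 3 and that, at each $\ell\in Q$,
\begin{equation}\label{eq:line}
\PP\big(\varpi_*[\cX,\cW]_\ell\big)\ \text{ is the projective line through $\ell$ tangent to $\cW$.}
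\end{equation}

\subsection{The double fibration of a para-CR structure}

A \emph{para-CR structure} on $N^{2n+1}$ is a contact distribution with a splitting $\cC=\cD_1\oplus\cD_2$ into integrable subbundles of rank $n$. The projections
\[
M_1:=N/\cD_2\overset{\pi_1}{\longleftarrow}N\overset{\pi_2}{\longrightarrow}N/\cD_1=:M_2
\]
embed $N$ as a hypersurface $\{\Phi(x,y)=0\}\subset M_1\times M_2$. Each $y\in M_2$ gives a hypersurface $H_y=\{x\mid(x,y)\in N\}$ of $M_1$, and likewise each $x\in M_1$ gives $H_x\subset M_2$. At $(x,y)\in N$,
\begin{equation}\label{eq:contact}
\cC=T_xH_y\oplus T_yH_x=\ker\exd_x\Phi\oplus\ker\exd_y\Phi .
\end{equation}
By the contact condition, the maps $(x,y)\mapsto T_xH_y$ and $(x,y)\mapsto T_yH_x$ identify $N$ with open subsets of $\PP T^*M_1$ and $\PP T^*M_2$.

Take coordinates $x=(t^1,\dots,t^n,z)$ on $M_1$ and write $T_xH_y=\ker(\exd z-p\cdot\exd t)$. We call $p$ the \emph{slope} of $H_y$ at $x$. Then $(t,z,p)$ are coordinates on $N$, in which
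\[
\cD_1=\langle\partial_{t^i}+p_i\partial_z+f_{ij}\partial_{p_j}\rangle,\qquad \cD_2=\langle\partial_{p_i}\rangle,\qquad f_{ij}=f_{ji}.
\]
The $H_y$ are the graphs of the solutions of
\begin{equation}\label{eq:pde}
z_{t^it^j}=f_{ij}(t,z,z_t).
\end{equation}
Exchanging $M_1$ and $M_2$ gives the \emph{dual} system.

When $n=1$, we have $N\subset\PP TM_i$, and \eqref{eq:pde} is an ODE $z''=f(t,z,z')$. Thus a para-CR 3-manifold is the same thing as a path geometry on a surface. In this case we take $N$ so small that two distinct curves $H_y$ meet at most once.

\subsection{Flatness and chains}

A para-CR structure is \emph{flat} if it is locally equivalent to the model
\[
\{([a],[b])\in\PP^{n+1}\times(\PP^{n+1})^*\mid b(a)=0\}.
\]
Equivalently, the $H_y$ are pieces of hyperplanes in suitable local coordinates on $M_1$.

\begin{theorem}\label{thm:flat}
A para-CR structure is flat in each of the following cases.
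\begin{enumerate}
\item $n\geq2$, and at every point
\begin{equation}\label{eq:H}
\frac{\partial^2f_{ij}}{\partial p_k\partial p_l}\,v^iv^j\xi_k\xi_l=0\quad\text{whenever}\quad\xi\cdot v=0 .
\end{equation}
\item $n=1$, and the right-hand sides of the ODE and of its dual are polynomials of degree at most 3 in the first derivative.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:H} says that $\partial^2f_{ij}/\partial p_k\partial p_l$ has no trace-free part. So (1) is Hachtroudi's criterion \cite{Hachtroudi}; see also \cite{Chern,DMT} and the Appendix. Part (2) is classical \cite{Cartan}; see also \cite[\S\,1.1]{BW}. It is used only for Theorem \ref{thm:chains}.

A para-CR structure has a canonical Cartan connection $\omega$ with values in $\fg=\mathfrak{sl}(n+2,\RR)$. A CR 3-manifold has one with values in $\fg=\mathfrak{su}(2,1)$. In both cases $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$ is graded by the block decomposition of sizes $1,n,1$, and $\fg_{-2}=\langle E\rangle$ is the lower left corner. The structure group is $P=\exp(\fg_1)\exp(\fg_2)G_0$, where $G_0$ preserves the grading.

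\emph{Chains} are the projections of the integral curves of $\omega^{-1}(E)$. There is exactly one in each direction transverse to the contact distribution \cite{CZ}. In the model they are the translates of the orbit of the origin under $\exp(sE)$.

\section{Lewy curves and their characterization}

In this section we describe a Lewy curve by its two projections. We then characterize the resulting path geometries, first in dimension 3 and then in higher dimensions.

\subsection{Lewy curves via their projections}\label{sec:def}

An \emph{axis} at $x\in M_1$ is the germ of a curve $H_{y_1}\cap\dots\cap H_{y_n}$, where the $H_{y_i}$ pass through $x$ and have linearly independent conormals there. Axes in $M_2$ are defined in the same way.

\begin{definition}[{\cite[Definition 3.3]{KM}}]
A Lewy curve through $(x,y)\in N$ is an intersection $N\cap(L_1\times L_2)$, where $L_1=\bigcap_iH_{y_i}$ is an axis at $x$, $L_2=\bigcap_iH_{x_i}$ is an axis at $y$, and $(x_i,y_i)\notin N$ for all $i$.
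\end{definition}

The path geometries of \cite{KM} live on directions transverse to $\cC$, so we consider Lewy curves only where they are transverse to $\cC$. For such a direction $\ell$ we put $\sigma_i(\ell)=(\pi_i)_*\ell\in\PP TM_i$.

\begin{proposition}\label{prop:direction}
Let $(x,y)\in N$.
\begin{enumerate}
\item The map $(\sigma_1,\sigma_2)$ is a diffeomorphism from the directions at $(x,y)$ transverse to $\cC$ onto the pairs of directions transverse to $H_y$ at $x$ and to $H_x$ at $y$. In particular, each $\sigma_i\colon\PP TN\setminus\PP\cC\to\PP TM_i$ is a submersion.
\item Let $L_1\ni x$ and $L_2\ni y$ be curves transverse to $H_y$ and $H_x$. Near $(x,y)$, the set $N\cap(L_1\times L_2)$ is a curve that projects locally diffeomorphically onto both $L_i$. Its direction is $(\sigma_1,\sigma_2)^{-1}(T_xL_1,T_yL_2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:contact}, a direction in $N$ transverse to $\cC$ has a unique generator $(V_1,V_2)$ with $\exd_x\Phi(V_1)=1$ and $\exd_y\Phi(V_2)=-1$. Every such pair occurs, which gives (1). Both partial derivatives of $\Phi|_{L_1\times L_2}$ are nonzero, so (2) follows from the implicit function theorem.
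\end{proof}

\begin{proposition}\label{prop:flat}
For every $n\geq1$, the Lewy curves of a flat para-CR structure are its chains in an open set of directions. In particular, they define a path geometry.
\end{proposition}

\begin{proof}
In the model the axes are projective lines, say $L_1=\{[a+sa']\}$ and $L_2=\{[b+rb']\}$ with $b(a)=0$. By transversality we can scale $a'$ and $b'$ so that $b(a')=b'(a)=1$. Adding a multiple of $a$ to $a'$ makes $b'(a')=0$. Then $(b+rb')(a+sa')=r+s$, so the Lewy curve is
\[
s\mapsto([a+sa'],[b-sb']).
\]
Take a basis of $\RR^{n+2}$ that starts with $a$, continues with a basis of $\ker b\cap\ker b'$ and ends with $a'$. In this basis the curve is the orbit of the origin under $\exp(sE)$. Hence it is a chain.

The tangent line of an axis is cut out by $n$ independent hyperplanes from the open set $N\subset\PP T^*M_i$. Any nearby line, at any nearby point, is cut out by nearby hyperplanes. The conditions $(x_i,y_i)\notin N$ are also open. So the directions of Lewy curves form an open set, by Proposition \ref{prop:direction}.
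\end{proof}

\subsection{Characterization in dimension 3}\label{sec:dim3}

Let $n=1$, and regard $N$ as an open subset of both $\PP TM_1$ and $\PP TM_2$. Put $Q_L=\sigma_1^{-1}(N)\cap\sigma_2^{-1}(N)$. For $\ell\in Q_L$ over $(x,y)$, write
\[
\sigma_1(\ell)=(x,\hat y),\qquad\sigma_2(\ell)=(\hat x,y).
\]
This defines submersions $\hat x\colon Q_L\to M_1$ and $\hat y\colon Q_L\to M_2$. Transversality gives $\hat x\neq x$ and $\hat y\neq y$. Hence $(\hat x,\hat y)\notin N$, since otherwise $H_y$ and $H_{\hat y}$ would meet twice.

By Proposition \ref{prop:direction}, $N\cap(H_{\hat y}\times H_{\hat x})$ is the unique Lewy curve with direction $\ell$, and it depends smoothly on $\ell$. So the Lewy curves form a path geometry with total space $Q_L$, and $\hat x,\hat y$ are constant along $\cX$. A path geometry on $N$ is \emph{defined by Lewy curves} if it is an open part of this one.

We now construct the three para-CR structures of \cite[Proposition 3.17]{KM}.

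\begin{proposition}\label{prop:three}
Let $(Q,\cV,\cX)$ be a path geometry on a 3-manifold $N=Q/\cV$ that satisfies conditions (a)--(c) of \S\,\ref{sec:outline}.
\begin{enumerate}
\item The line fields $\cD_i=\varpi_*\cK_i$ form a para-CR structure on $N$, and all paths are transverse to $\cC=\cD_1\oplus\cD_2$.
\item Locally on $Q$, the leaves of $\cB_2$ project to the paths of a path geometry on $M_1$, and the leaves of $\cB_1$ project to the paths of a path geometry on $M_2$. These are two further para-CR structures, on open subsets of $\PP TM_1$ and $\PP TM_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each $\cK_i$ is integrable and contains $\cV$, so it descends to a line field $\cD_i$. By (c) this gives a para-CR structure. We have $\cD_i=\varpi_*\tilde\cK_i\subset\varpi_*\cB_i$. So by \eqref{eq:line}, in each fiber of $\PP TN$ the field $\cV_i$ is tangent to the pencil of lines through the point $\cD_i$. Such a field cannot be continuous at the vertex of the pencil, so $\cD_i\notin Q$. At the other points of the line $\PP\cC$ joining the two vertices we would have $\cV_1=\cV_2$. Hence $Q$ misses $\PP\cC$, which proves (1).

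It follows that $\varpi_*\cB_2=\ell\oplus\cD_2$ at $\ell\in Q$, and so $(\pi_1\varpi)_*\cB_2=\sigma_1(\ell)$. Thus $\pi_1\varpi$ maps each leaf of $\cB_2$ onto a curve, and $\sigma_1$ maps the leaf onto the tangent lift of that curve. In particular, $(\sigma_1)_*$ has a rank 2 kernel on $\cB_2$. This is its whole kernel, because $\sigma_1$ is a submersion. Hence $\cB_2$ descends to a line field on $\sigma_1(Q)$ whose integral curves are these tangent lifts. The argument for $\cB_1$ is symmetric.
\end{proof}

The three structures \emph{coincide} if the last two are restrictions of the first under the inclusions $N\subset\PP TM_i$. In other words, the paths in (2) are arcs of the curves $H_y$ and $H_x$.

\begin{theorem}\label{thm:dim3}
A path geometry $(Q,\cV,\cX)$ on a 3-manifold $N=Q/\cV$ is defined by the Lewy curves of a para-CR structure if and only if some splitting $\cV=\cV_1\oplus\cV_2$ satisfies conditions (a)--(d) of \S\,\ref{sec:outline}.
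\end{theorem}

\begin{proof}
Assume (a)--(d). An integral curve of $\cX$ lies in a leaf of $\cB_1$ and in a leaf of $\cB_2$. By (d), the corresponding path lies in $N\cap(H_{\hat y}\times H_{\hat x})$ for some $\hat x$ and $\hat y$. It is transverse to $\cC$ by Proposition \ref{prop:three}, so it is a Lewy curve.

Conversely, let $Q\subset Q_L$, and regard $x,y,\hat x,\hat y$ as submersions defined on $Q$. Put
\[
\cB_1=\ker\exd\hat x,\qquad\cB_2=\ker\exd\hat y,\qquad\cK_1=\ker\exd y,\qquad\cK_2=\ker\exd x,
\]
and set $\cV_i=\cV\cap\cB_i$ and $\tilde\cK_i=\cK_i\cap\cB_i$. The four kernels are integrable of rank 3. By Proposition \ref{prop:direction}, $(\hat x,\hat y)$ embeds the fiber over $(x,y)$ as an open subset of $H_y\times H_x$. Hence $\cV=\cV_1\oplus\cV_2$.

Since $\cB_i$ contains $\cX$ and $\cV_i$, it equals the rank 3 distribution $[\cX,\cV_i]$. This is (a). On a leaf of $\cB_1$ the point $y$ stays on the curve $H_{\hat x}$, so $\tilde\cK_1$ has rank at least 2. It contains $\cV_1$ but not $\cV_2$, so it has rank 2 and $\cK_1=\tilde\cK_1\oplus\cV_2$. Together with the symmetric statement, this is (b). Condition (c) holds because $\varpi_*\cK_i=\cD_i$. Condition (d) holds because the leaves of $\cB_1$ and $\cB_2$ project into $H_{\hat x}$ and $H_{\hat y}$.
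\end{proof}

\begin{remark}
One may also allow $Q/\cV$ to be a proper open subset of the para-CR manifold. Condition (d) then asks that all three structures be restrictions of one para-CR structure. The proof is unchanged.
\end{remark}

\subsection{Characterization in higher dimensions}\label{sec:higher}

When $n\geq2$, a hypersurface $H_y$ can be tilted about any of its tangent lines. This is the freedom used below.

\begin{theorem}\label{thm:higher}
The Lewy curves of a para-CR structure of dimension $2n+1\geq5$ define a path geometry if and only if the structure is flat. In that case they coincide with chains.
\end{theorem}

\begin{proof}
Proposition \ref{prop:flat} covers the flat case. Conversely, suppose that the germ of a Lewy curve is determined by its direction. Fix $(x,y_1)\in N$, with slope $p$, and a nonzero $v\in\RR^n$. Put $V=(v,p\cdot v)\in T_xH_{y_1}$.

We first complete these data to a Lewy curve. For each small $\xi$ with $\xi\cdot v=0$, let $H^\xi$ be the solution hypersurface through $x$ with slope $p+\xi$. The conormals of the $H^\xi$ span the annihilator of $V$. So we can choose $H_{y_2},\dots,H_{y_n}$ among them such that $L_1=\bigcap_iH_{y_i}$ is an axis tangent to $V$.

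Next choose $H_y$ through $x$ and transverse to $V$. It meets each $H_{y_i}$ transversely at $x$, and it is identified with an open subset of $\PP T_y^*M_2$. Hence generic points $x_1,\dots,x_n\in H_y$ near $x$ lie on no $H_{y_i}$, and $x,x_1,\dots,x_n$ are independent in $\PP T_y^*M_2$. Then $L_2=\bigcap_iH_{x_i}$ is an axis at $y$ transverse to $H_x$, and $\gamma=N\cap(L_1\times L_2)$ is a Lewy curve.

Now replace $H_{y_1}$ by $H^\xi$. Independence and non-incidence are open conditions, so for small $\xi$ this gives another Lewy curve through $(x,y)$. The tangent lines of the two axes have not changed. By Proposition \ref{prop:direction}, the new curve has the direction of $\gamma$, so it equals $\gamma$. Projecting to $M_1$, we get $L_1\subset H^\xi$ as germs at $x$.

Parametrize $L_1$ as $(t(s),z(s))$, with velocity $V$ at $s=0$. Since $H^\xi$ is the graph of a solution of \eqref{eq:pde}, the chain rule gives
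\[
z''(0)=(p+\xi)\cdot t''(0)+f_{ij}(x,p+\xi)\,v^iv^j .
\]
Differentiating twice in $\xi$ yields \eqref{eq:H}. The structure is flat by Theorem \ref{thm:flat}(1).
\end{proof}

\begin{remark}
Suppose that $N$ is connected and analytic, as in \cite{KM}. Then it suffices to assume uniqueness on some nonempty open set of directions of Lewy curves. Indeed, the triples $(x,y_1,\langle V\rangle)$ arising from those curves fill an open set. The last two paragraphs of the proof give \eqref{eq:H} on that set, and analyticity gives it everywhere.
\end{remark}

\section{Comparison with chains in dimension 3}\label{sec:chains}

In this section we compute the leading terms of the equation of chains. We then compare them with the ODE satisfied by the projection of a Lewy curve.

\subsection{The equation of chains}

The following computation uses no normalization of the Cartan connection.

\begin{proposition}\label{prop:chain}
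Consider a CR or para-CR 3-manifold with contact distribution $\cC'$. Locally there are a constant $c\neq0$, a vector field $e_0$ transverse to $\cC'$ and a frame $e_1,e_2$ of $\cC'$ (complexified in the CR case) such that every chain has a parametrization with
\begin{equation}\label{eq:chain}
\gamma'=e_0+u_1e_1+u_2e_2,\qquad
\begin{aligned}
u_1'&=c\,u_1^2u_2+a_1u_1+b_1,\\
u_2'&=-c\,u_1u_2^2+a_2u_2+b_2.
\end{aligned}
\end{equation}
Here $a_i,b_i$ are affine functions of $(u_1,u_2)$ whose coefficients are functions on the manifold.
\end{proposition}

\begin{proof}
Take a local section $\tau$ of the Cartan bundle and decompose $\phi=\tau^*\omega=\sum_k\phi_k$ by degree. Parametrize a chain so that $\phi_{-2}(\gamma')=E$. Its defining lift has the form $\tau(\gamma)\exp(Z)h$, with $Z\in\fg_1$ and $h\in\exp(\fg_2)G_0$.

The even part of $\fg$ is preserved by $\operatorname{Ad}h$ and contains $h^{-1}h'$. So $\omega$ takes even values on the velocity of $\tau(\gamma)\exp(Z)$. These values are
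\[
e^{-\ad Z}\phi(\gamma')+Z'-\tfrac12[Z,Z'] .
\]
The vanishing of the components of degrees $-1$ and $1$ gives
\[
\phi_{-1}(\gamma')=[Z,E],\qquad Z'=-\tfrac13(\ad Z)^3E+[Z,\phi_0(\gamma')]-\phi_1(\gamma').
\]
In terms of elementary matrices, $E=cE_{31}$ and $Z=u_1E_{12}+u_2E_{23}$, and $\phi_0$ is diagonal. We compute
\[
(\ad Z)^2E=c\,u_1u_2\operatorname{diag}(1,-2,1),\qquad(\ad Z)^3E=-3c\,u_1u_2(u_1E_{12}-u_2E_{23}).
\]
This is \eqref{eq:chain} in the frame $e_0,e_1,e_2$ that $\phi_{-2}+\phi_{-1}$ sends to $E,[E_{12},E],[E_{23},E]$.
\end{proof}

\subsection{Lewy curves that are chains}

\begin{theorem}\label{thm:chains}
A path geometry defined by the Lewy curves of a para-CR 3-manifold $N$ consists of chains of some CR or para-CR structure if and only if $N$ is flat. In that case it consists of chains of $N$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:flat} covers the flat case. Conversely, suppose that the Lewy curves with directions near $\ell\in Q_L$ are chains of a structure as in Proposition \ref{prop:chain}. We show that $N$ is flat near $\varpi(\ell)$.

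Work in the coordinates $(t,z,p)$. Let $\nabla$ denote componentwise differentiation, and put $\Omega=\exd t\wedge\exd z$ and $v=e_0+u_1e_1+u_2e_2$. Along a chain,
\[
\gamma''=u_1'e_1+u_2'e_2+\nabla_ve_0+u_1\nabla_ve_1+u_2\nabla_ve_2 .
\]
By \eqref{eq:chain}, $\Omega(\gamma',\gamma'')$ is a polynomial $G(u_1,u_2)$ of degree at most 4. Its quartic part is $-2c\,\Omega(e_1,e_2)\,u_1^2u_2^2$, and its coefficient of $u_i^3$ is $\Omega(e_i,\nabla_{e_i}e_i)$.

A Lewy curve projects to the graph of a solution of $z''=f$. So, for $\langle v\rangle$ near $\ell$,
\begin{equation}\label{eq:identity}
G(u_1,u_2)=F(v),\qquad\text{where}\quad F(v)=\exd t(v)^3\,f\Big(t,z,\frac{\exd z(v)}{\exd t(v)}\Big).
\end{equation}

\emph{The quartic term.} Suppose that $\Omega(e_1,e_2)\neq0$ at some point. Then $\exd t(v),\exd z(v)$ are affine coordinates on the plane $e_0+\cC'$. In these coordinates $G$ has degree exactly 4, while $F$ is homogeneous of degree 3. This contradicts Euler's identity. Hence $\Omega$ vanishes on $\cC'$, which means that $\cD_2=\ker\Omega\subset\cC'$. The dual argument gives $\cD_1\subset\cC'$, so $\cC'=\cC$.

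The point $(\exd t(v),\exd z(v))$ now ranges over an affine line that misses the origin. By \eqref{eq:identity}, $F$ is a polynomial of degree at most 3 on an interval of this line. By homogeneity, $F$ agrees with a cubic form near that interval. Thus, near $\sigma_1(\ell)$, the function $f$ agrees with a function $\tilde f(t,z,p)$ that is polynomial of degree at most 3 in $p$. With $\tilde f$ in place of $f$, both sides of \eqref{eq:identity} are polynomials, so it holds for all $(u_1,u_2)$.

\emph{The cubic terms.} Fix $i\in\{1,2\}$ and write $e_i=\alpha(\partial_t+p\partial_z)+\beta\partial_p$. Then $\Omega(e_i,\nabla_{e_i}e_i)=\alpha^2\beta$. Comparing the coefficients of $u_i^3$ gives
\[
\alpha^2\beta=\alpha^3\tilde f(t,z,p).
\]
So the two lines $\langle e_1\rangle,\langle e_2\rangle$ are $\cD_2$ and $\langle\partial_t+p\partial_z+\tilde f\partial_p\rangle$, in some order. By the dual argument, one of them is $\cD_1$. Hence $f=\tilde f$ near $\varpi(\ell)$. The ODE is therefore at most cubic in $z'$ near $\varpi(\ell)$, and by symmetry so is its dual. Theorem \ref{thm:flat}(2) completes the proof.
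\end{proof}

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

For completeness we prove Theorem \ref{thm:flat}(1). The ingredients are known. The cubic form \eqref{eq:cubic} appears in \cite{Merker}. The rest is the classical argument that many totally geodesic hypersurfaces force projective flatness, an analogue of which is used in \cite{Faran}. Its last step is Weyl's theorem \cite{Weyl}, proved with Thomas's connection \cite{BEG}.

\smallskip
\emph{Step 1: the $H_y$ are totally geodesic for a connection.} Put $S_k=(\xi\cdot\partial_p)^kf_{ij}v^iv^j$, a polynomial of bidegree $(2,k)$ in $(v,\xi)$. Differentiating \eqref{eq:H} in $p$ shows that $S_k$ and its $\xi$-derivatives of order at most $k-2$ vanish where $\xi\cdot v=0$. For $n\geq2$ the quadratic form $\xi\cdot v$ is irreducible and indefinite, so it divides every polynomial vanishing on its zeros. It follows that $(\xi\cdot v)^{k-1}$ divides $S_k$.

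Counting degrees in $v$ gives $S_4=0$, so the $f_{ij}$ are polynomials in $p$. The divisibility then holds for all $p$, and Taylor's formula at $p=0$ reads
\begin{equation}\label{eq:cubic}
f_{ij}v^iv^j=A(v,v)+p\cdot\big(B(v,v)+wB'(v)+w^2B''\big),\qquad w=p\cdot v.
\end{equation}
Here $A$ is scalar, $B,B',B''$ are $\RR^n$-valued, and their coefficients depend only on $x$. Define a torsion-free connection $\nabla$ on $M_1$ by the Christoffel form
\[
\Gamma(V,V)=\big(B(v,v)+wB'(v)+w^2B'',\,-A(v,v)\big),\qquad V=(v,w).
\]
The second fundamental form of $H_y$ is $f_{ij}v^iv^j+(\exd z-p\cdot\exd t)(\Gamma(V,V))$, which vanishes by \eqref{eq:cubic}. Adding $\eta(V)V$ to $\Gamma(V,V)$, for a 1-form $\eta$, does not affect this. So we may assume that $\Gamma$ is trace-free. Then the curvature endomorphisms $R(U,V)$ are trace-free, and $\sP=\frac1n\mathrm{Ric}$ is symmetric.

\smallskip
\emph{Step 2: the curvature.} If $U,V\in T_xH_y$, then $R(U,V)V\in T_xH_y$. This is a polynomial identity in the slope, so it holds for every hyperplane of $T_xM_1$. Hence $R(U,V)V\in\langle U,V\rangle$ for all $U,V$. The map $U\mapsto R(U,V)V$ thus induces a scalar on $T_xM_1/\langle V\rangle$. Taking the trace shows that this scalar is $\sP(V,V)$. Therefore
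\[
W(U,V)Y:=R(U,V)Y-\sP(V,Y)U+\sP(U,Y)V
\]
satisfies $W(U,V)V=\kappa(U,V)V$ for a bilinear form $\kappa$. Polarizing, we get
\[
W(U,V)Y+W(U,Y)V=\kappa(U,V)Y+\kappa(U,Y)V.
\]
All traces of $W$ vanish, so the trace in $Y$ gives $(n+2)\kappa=0$. Thus $W$ is totally skew, and the first Bianchi identity gives $W=0$.

\smallskip
\emph{Step 3: linearization.} On the bundle $\RR\oplus T^*M_1$ consider the connection
\[
D_U(\lambda,\mu)=\big(U\lambda-\mu(U),\ \nabla_U\mu+\lambda\,\sP(U,\cdot)\big).
\]
Since $W=0$ and $\sP$ is symmetric, its curvature sends $(\lambda,\mu)$ to $(0,\lambda\sC)$, where $\sC(U,V)=(\nabla_U\sP)(V,\cdot)-(\nabla_V\sP)(U,\cdot)$. Apply the Bianchi identity of $D$ to a section with $\lambda=0$ and $D(\lambda,\mu)=0$ at a given point. It gives $\mu\wedge\sC=0$ there, with $\mu$ arbitrary. As $\dim M_1\geq3$, we get $\sC=0$.

So $D$ is flat and has a local frame of parallel sections $(\lambda_k,\exd\lambda_k)$, $0\leq k\leq n+1$. The map $[\lambda_0:\dots:\lambda_{n+1}]$ is then a local diffeomorphism from $M_1$ to $\PP^{n+1}$. Given $x\in H_y$, choose a linear combination $\lambda$ of the $\lambda_k$ with $\lambda(x)=0$ and $\ker\exd_x\lambda=T_xH_y$. Along any geodesic $\gamma$ it satisfies $\lambda''+\sP(\gamma',\gamma')\lambda=0$. Since $H_y$ is totally geodesic, $\lambda$ vanishes on $H_y$ near $x$. Every $H_y$ is therefore mapped into a hyperplane, and the para-CR structure is flat. \qed

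\end{document}
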